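\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{nonrigid}}
\newtheorem*{introB}{Theorem \ref{oneset}}
\newtheorem*{introC}{Theorem \ref{general}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\TV}{TV}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}

\title[Rigidity of toric varieties of bipartite graphs]{A short proof of the rigidity criteria for toric varieties of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
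\keywords{edge ring, order cone, first order deformation, rigid singularity}
\subjclass[2020]{14B07, 14M25, 52B20}

\begin{abstract}
We give a short proof of Portakal's two theorems on the rigidity of the affine toric variety of a connected bipartite graph. Faces of the edge cone are described by contracting the graph, and one averaging argument treats all deformation degrees at once. The same proof shows that the variety is rigid if and only if every three-dimensional face of the edge cone is simplicial.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to decide, with as little computation as possible, when the toric variety of a bipartite graph is rigid. It turns out that the only obstacle is an ordinary double point in codimension three.

\subsection{The toric variety of a bipartite graph}
Throughout, $G\subseteq K_{m,n}$ is a connected bipartite graph with vertex set $V=U_1\sqcup U_2$, where $|U_1|=m\geq 1$ and $|U_2|=n\geq 1$. Its \emph{edge ring} $\CC[t_it_j \mid \{i,j\}\in E(G)]$ is normal \cite{OH}. The spectrum of this ring is therefore an affine toric variety
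\[\TV(G)=\Spec \CC[\sigma_G^\vee\cap M],\]
where the lattice $M$ and the cone $\sigma_G^\vee$ are generated by the exponents of the monomials $t_it_j$. The dual cone $\sigma_G$ is the \emph{edge cone}. An affine variety $X$ is \emph{rigid} if its space $T^1_X$ of first order deformations is zero.

\subsection{Earlier results on rigidity}
The variety $\TV(K_{m,n})$ is the cone over a Segre variety, and it is classical that it is rigid unless $m=n=2$; see \cite{KL}. Bigdeli, Herzog and Lu \cite{BHL} studied complete bipartite graphs with one edge deleted, and left the classification of all rigid bipartite graphs as an open problem. The two main theorems of Portakal's paper \cite{Por19}, numbered 3.18 and 4.6 there, are the following.

\begin{introA}
If some three-dimensional face of $\sigma_G$ is not simplicial, then $\TV(G)$ is not rigid.
\end{introA}

\begin{introB}
Suppose that $G$ has a unique two-sided first independent set $C=C_1\sqcup C_2$. Then $\TV(G)$ fails to be rigid precisely when $(|C_1|,|C_2|)$ equals $(1,n-2)$ or $(m-2,1)$.
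\end{introB}

\noindent The terminology is recalled in Definition~\ref{firstind}. The proofs in \cite{Por19} sort the pairs and triples of rays of $\sigma_G$ into types, determine which of them span faces, and then examine deformation degrees case by case. With the same method, Portakal \cite{Por23} proved the converse of Theorem~\ref{nonrigid} for toric matrix Schubert varieties.

\subsection{Rigidity by contraction and averaging}
We replace both case analyses. First, a three-dimensional face of $\sigma_G$ is described by a connected triangle-free graph on four vertices, that is, by a tree or a $4$-cycle. This gives Theorem~\ref{nonrigid}. Second, every edge of $G$ takes only the values $0$ and $1$ on the ray generators of $\sigma_G$. Averaging over edges then gives the converse for every $G$.

\begin{introC}
The following are equivalent.
\begin{enumerate}
\item $\TV(G)$ is rigid.
\item Every three-dimensional face of $\sigma_G$ is simplicial.
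\item No admissible partition of $V$ has a $4$-cycle as its Hasse diagram.
\end{enumerate}
\end{introC}

\noindent Condition (3), explained in Definition~\ref{adm}, involves only the graph, so it answers the question of \cite{BHL}. We know of no earlier proof of this equivalence. Theorem~\ref{oneset} follows from it by inspecting one linear relation.

No result of \cite{Por19} or \cite{Por23} is used. Apart from normality and textbook facts, our only input is Altmann's general formula for $T^1$ (Theorem~\ref{altmann}), on which those papers also rest.

Several of the ideas have precedents. The description of faces by partitions goes back to Geissinger and Stanley; see \cite{Sta} and \cite[Section~3]{PRW}. Altmann and van Straten \cite{AvS} used contractions to find the codimension three singularities of a different family of toric varieties. Detecting non-rigidity on a face, and propagating Altmann's edge parameters across triangles, are both done in \cite{Por19}. Connectivity of the rays on one side of a hyperplane is used by Ilten \cite{Ilt} for smooth complete toric varieties, and by Christophersen and Kleppe \cite[Section~6]{CK} for $\QQ$-Gorenstein affine ones. The step that we add is Lemma~\ref{shift}, which was suggested by the conic divisorial ideals of Bruns and Gubeladze \cite{BG}.

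\setcounter{tocdepth}{1}
\tableofcontents

\section{Faces of the edge cone via contractions}

\subsection{The edge cone as an order cone}
Direct every edge of $G$ from $U_1$ to $U_2$, and change the sign of the coordinates indexed by $U_2$. Since $G$ is connected, $M$ becomes the lattice of vectors in $\ZZ^V$ with coordinate sum zero. Its dual $N$ consists of the functions $a\colon V\to\ZZ$ modulo constants. An edge $i\to j$ becomes the \emph{edge form} $a\mapsto a(i)-a(j)$, and
\[\sigma_G=\{a\in N_\RR \mid a(i)\geq a(j)\text{ for every edge } i\to j\}.\]
We write $\chi_W$ for the indicator function of $W\subseteq V$ and $G[W]$ for the induced subgraph. Ray generators are always primitive. A face carries the lattice of points of $N$ in its linear span, and it is \emph{smooth} if it is generated by a basis of that lattice.

\begin{defn}\label{adm}
For a partition $P$ of $V$, let $G/P$ be the directed graph whose vertices are the blocks, with one arc $B\to B'$ whenever $B\neq B'$ and some edge runs from $B$ to $B'$. We call $P$ \emph{admissible} if every $G[B]$ is connected and $G/P$ has no directed cycle. Its \emph{Hasse diagram} $H_P$ is then obtained from $G/P$ by deleting each arc $B\to B'$ for which there is a longer directed path from $B$ to $B'$.
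\end{defn}

\noindent If an arc is deleted, a longest directed path between its ends survives. Hence $H_P$ is connected. It has no triangle, because an acyclically directed triangle contains an arc that is deleted. When we call $H_P$ a tree or a $4$-cycle, we ignore directions.

\begin{lem}\label{faces}
The faces of $\sigma_G$ are the cones
\[\tau_P=\{a\in N_\RR\mid a \text{ is constant on blocks, and } a(B)\geq a(B') \text{ for all arcs } B\to B' \text{ of } H_P\},\]
where $P$ is admissible. The lattice of $\tau_P$ is $\ZZ^P$ modulo constants, so $\dim\tau_P=|P|-1$.
\end{lem}

\begin{proof}
Let $P$ be admissible. The inequalities of the deleted arcs follow from the others, and the blocks are connected. So $\tau_P$ is the face of $\sigma_G$ on which the forms of all edges inside blocks vanish. As $G/P$ is acyclic, some function on $P$ decreases strictly along every arc. Hence $\tau_P$ spans $\RR^P$ modulo constants.

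Conversely, let $a$ lie in the relative interior of a face $\tau$. Keep only the edges whose forms vanish at $a$, and let $P$ be the partition of $V$ into the resulting connected components. Then $\tau$ consists of the points of $\sigma_G$ that are constant on blocks. Since $a$ decreases strictly along every arc of $G/P$, the partition is admissible and $\tau=\tau_P$.
\end{proof}

\noindent The coarsest and the finest partition show that $\sigma_G$ is pointed and full-dimensional.

\subsection{Faces of dimension at most three}
Call a nonempty set $W\subsetneq V$ a \emph{ray set} if $G[W]$ and $G[V\setminus W]$ are connected and no edge runs from $V\setminus W$ to $W$.

\begin{prop}\label{small}
\leavevmode
\begin{enumerate}
\item The ray generators of $\sigma_G$ are the $\chi_W$, where $W$ is a ray set. In particular, every edge form takes the value $0$ or $1$ on every ray generator.
\item A face $\tau_P$ of dimension at most three is smooth unless $H_P$ is a $4$-cycle. In particular, all two-dimensional faces are smooth.
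\item If $H_P$ is a $4$-cycle, then in suitable lattice coordinates $\tau_P$ has the ray generators
\[a_1=(1,0,0),\quad a_2=(0,1,1),\quad a_3=(0,1,0),\quad a_4=(1,0,1).\]
Thus it is not simplicial, and $a_1+a_2=a_3+a_4$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Lemma~\ref{faces} for two blocks. The forms $a(B)-a(B')$ of the arcs of any spanning tree of $H_P$ are lattice coordinates on $\ZZ^P$ modulo constants. So if $H_P$ is a tree, then $\tau_P$ is the positive orthant. A connected triangle-free graph on at most four vertices is a tree or a $4$-cycle, which proves (2).

For (3), walk around the cycle. The four arcs do not all point the same way, since $H_P$ has no directed cycle. Nor do exactly three, since the fourth would have been deleted. So two arcs, with forms $x,y$, point forward, and two, with forms $z,w$, point backward. Then $x+y=z+w$, and in the lattice coordinates $x,y,z$ the face is given by $x,y\geq 0$ and $0\leq z\leq x+y$. This cone has the stated rays.
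\end{proof}

\begin{ex}
Let $G$ consist of two $4$-cycles sharing an edge $i\to j$. Take as blocks $\{i\}$, $\{j\}$ and the two remaining pairs $B,B'$ of adjacent vertices. The arcs of $G/P$ are $\{i\}\to B\to\{j\}$, $\{i\}\to B'\to\{j\}$ and $\{i\}\to\{j\}$. The last one is deleted, so $H_P$ is a $4$-cycle.
\end{ex}

\section{Rigidity in the general case}
We first recall Altmann's formula. We then show that a $4$-cycle produces a deformation, and that without one there are no deformations.

\subsection{First order deformations}
Let $\sigma\subseteq N_\RR$ be a pointed, full-dimensional rational polyhedral cone and let $X=\Spec\CC[\sigma^\vee\cap M]$. Then $T^1_X=\bigoplus_{R\in M}T^1_X(-R)$. The \emph{crosscut} in degree $R$ is the polyhedron $Q(R)=\{a\in\sigma\mid R(a)=1\}$. Its vertices are the points $\bar a=a/R(a)$, where $a$ is a ray generator with $R(a)>0$. Two vertices $\bar a,\bar b$ are joined by a compact edge exactly when $a,b$ span a two-dimensional face of $\sigma$.

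\begin{thm}[{Altmann \cite[Corollary in (2.7)]{Alt}}]\label{altmann}
Suppose that all two-dimensional faces of $\sigma$ are smooth. Then $T^1_X(-R)$ is the quotient, by the constant functions, of the space of complex functions $t$ on the set of compact edges of $Q(R)$ such that
\begin{enumerate}
\item[(i)] $\sum_k t(d^k)\,d^k=0$ for every compact two-dimensional face of $Q(R)$, where the $d^k$ are its edges, regarded as vectors oriented along the boundary;
\item[(ii)] if $R(a)\geq 2$, then $t$ has the same value on all compact edges at the vertex $\bar a$.
\end{enumerate}
\end{thm}

\noindent For a triangle, (i) says that $t$ has the same value on the three edges. Indeed, up to scaling, $d^1+d^2+d^3=0$ is the only linear relation among them.

\subsection{Non-rigidity from a non-simplicial face}

\begin{thm}\label{nonrigid}
If some three-dimensional face of $\sigma_G$ is not simplicial, then $\TV(G)$ is not rigid.
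\end{thm}

\begin{proof}
Such a face $\tau$ is the cone of Proposition~\ref{small}(3), whose toric variety is the quadric $f=z_1z_2-z_3z_4=0$ in $\CC^4$ \cite[\S 1.2]{CLS}. Hence the principal open subset $\Spec\CC[\tau^\vee\cap M]$ of $\TV(G)$ is the hypersurface $f=0$ in $\CC^4\times(\CC^*)^{m+n-4}$. The module $T^1$ of this hypersurface is its coordinate ring modulo the partial derivatives of $f$. That quotient is the coordinate ring of the torus factor, so it is not zero. Since $T^1$ commutes with localization, $T^1_{\TV(G)}\neq 0$. (See \cite[Chapter~1]{Har} for these two standard properties of $T^1$.)
\end{proof}

\subsection{Rigidity when the three-dimensional faces are simplicial}
We want to extend condition (ii) of Theorem~\ref{altmann} to the vertices with $R(a)=1$. For a pointed polyhedral cone $\gamma$ and a linear form $\ell$, let $\Gamma(\gamma,\ell)$ be the graph whose vertices are the rays of $\gamma$ on which $\ell$ is positive. Two of them are adjacent if they span a two-dimensional face. Thus $\Gamma(\sigma_G,R)$ is the graph of vertices and compact edges of $Q(R)$.

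\begin{lem}\label{connected}
Any two vertices of $\Gamma(\gamma,\ell)$ are joined by a path.
\end{lem}

\begin{proof}
Write $\gamma$ as the cone over a polytope. As in the simplex method \cite[Section~3.2]{Zie}, each vertex of the polytope is joined, by an edge path along which $\ell$ increases, to the face on which $\ell$ is maximal. The edge graph of that face is connected.
\end{proof}

\begin{lem}\label{shift}
Let $R\in M$ and let $a$ be a ray generator of $\sigma_G$ with $R(a)=1$. There is a linear form $\ell$ with $\ell(a)=0$ such that, for every ray generator $b\neq a$,
\[\ell(b)>0\iff R(b)>0.\]
\end{lem}

\begin{proof}
By Proposition~\ref{small}(1), edge forms take only the values $0$ and $1$ on ray generators. Let $u$ be the average of the edge forms that equal $1$ on $a$; there is at least one, as $a\neq0$. Then $u(a)=1$ and $0\leq u(b)\leq 1$.

Suppose that $u(b)=1$. Then every edge form that equals $1$ on $a$ also equals $1$ on $b$, so $b-a\in\sigma_G$. Now $b=a+(b-a)$ contradicts the extremality of $b$. Hence $0\leq u(b)<1$. Since $R(b)$ is an integer, $\ell=R-u$ has the required properties.
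\end{proof}

\begin{thm}\label{general}
The following are equivalent.
\begin{enumerate}
\item $\TV(G)$ is rigid.
\item Every three-dimensional face of $\sigma_G$ is simplicial.
\item No admissible partition of $V$ has a $4$-cycle as its Hasse diagram.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{small} gives (2)$\Leftrightarrow$(3), and Theorem~\ref{nonrigid} gives (1)$\Rightarrow$(2). Assume (2). Theorem~\ref{altmann} applies by Proposition~\ref{small}(2). Fix $R\in M$ and a function $t$ satisfying (i) and (ii). We must show that $t$ is constant. As $\Gamma(\sigma_G,R)$ is connected, it suffices to show that $t$ is constant on the compact edges at each vertex $\bar a$. By (ii) we may assume $R(a)=1$.

Let $\gamma$ be the image of $\sigma_G$ in $N_\RR/\RR a$. It is a pointed cone, and its $k$-dimensional faces correspond to the $(k+1)$-dimensional faces of $\sigma_G$ containing $a$. The form $\ell$ of Lemma~\ref{shift} descends to $N_\RR/\RR a$. The vertices of $\Gamma(\gamma,\ell)$ therefore correspond to the two-dimensional faces $\langle a,b\rangle$ with $R(b)>0$, that is, to the compact edges of $Q(R)$ at $\bar a$.

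If $\langle a,b\rangle$ and $\langle a,b'\rangle$ are adjacent in $\Gamma(\gamma,\ell)$, they lie in a common three-dimensional face of $\sigma_G$. By (2) this face is $\langle a,b,b'\rangle$. So the triangle $\bar a\,\bar b\,\bar b'$ is a face of $Q(R)$, and (i) shows that $t$ agrees on its two edges at $\bar a$. Since $\Gamma(\gamma,\ell)$ is connected by Lemma~\ref{connected}, $t$ is constant on all compact edges at $\bar a$.
\end{proof}

\begin{rem}
The example in \cite[Section~3.5]{Por19} describes a possible configuration in which (2) holds and $T^1\neq0$. Theorem~\ref{general} excludes this, and the discrepancy arises as follows. In that example there are vertices $v,v'\in U_1$ such that $G-v$ and $G-v'$ are connected, while $G-\{v,v'\}$ has at least three components. The argument there takes the rays that cut off two components $K,K'$ not to span a face. But every component is joined to both $v$ and $v'$. Hence $\{K,K',V\setminus(K\cup K')\}$ is admissible, and the two rays do span a face.
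\end{rem}

\section{Rigidity of graphs with one two-sided first independent set}
We now apply Theorem~\ref{general} to the family studied in \cite[Section~4]{Por19}. We translate its definition into ray sets, and then look for the relation of Proposition~\ref{small}(3).

\subsection{Independent sets and rays}
Let $\Nb(A)$ denote the set of neighbors of $A\subseteq V$.

\begin{defn}[\cite{Por19}]\label{firstind}
A \emph{two-sided first independent set} is a maximal independent set $C=C_1\sqcup C_2$, with $\emptyset\neq C_i\subsetneq U_i$, such that $G[C_1\sqcup\Nb(C_1)]$ and $G[C_2\sqcup\Nb(C_2)]$ are both connected.
\end{defn}

\noindent For instance, choose nonempty proper subsets $C_i\subsetneq U_i$ and delete from $K_{m,n}$ all edges between them. Then $C_1\sqcup C_2$ is the only such set.

\begin{lem}\label{translate}
The rule $C_1=U_1\setminus W$, $C_2=U_2\cap W$ is a bijection from the ray sets $W$ with $2\leq|W|\leq|V|-2$ to the two-sided first independent sets.
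\end{lem}

\begin{proof}
The rule is a bijection on the subsets of $V$, and $C$ is independent exactly when no edge runs from $V\setminus W$ to $W$. An independent $C$ is maximal exactly when every vertex outside $C$ has a neighbor in $C$, that is, when
\begin{equation}\label{sides}
W=C_2\sqcup\Nb(C_2)\quad\text{and}\quad V\setminus W=C_1\sqcup\Nb(C_1).
\end{equation}
So a two-sided first independent set gives a ray set such that $W$ and $V\setminus W$ each meet both $U_1$ and $U_2$. Conversely, let $W$ be a ray set with $2\leq|W|\leq|V|-2$. Then neither $G[W]$ nor $G[V\setminus W]$ has an isolated vertex. This gives $\emptyset\neq C_i\subsetneq U_i$ and \eqref{sides}, and with them all the conditions of Definition~\ref{firstind}.
\end{proof}

\noindent Every other ray set is $\{v\}$ with $v\in U_1$, or $V\setminus\{v\}$ with $v\in U_2$. Its ray generator is $e_v$, where we put
\[e_v=\chi_{\{v\}}\ \text{ for } v\in U_1,\qquad e_v=-\chi_{\{v\}}\ \text{ for } v\in U_2.\]
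If $|V|\geq5$, then any four of the $e_v$ are linearly independent in $N$.

\begin{ex}
The graph $K_{m,n}$ has no two-sided first independent set, so all its ray generators are among the $e_v$. For $m+n\geq5$ the relation of Proposition~\ref{small}(3) cannot hold, and $\TV(K_{m,n})$ is rigid. The smaller complete bipartite graphs are trees, which give affine spaces, and the $4$-cycle $K_{2,2}$, which gives a non-rigid variety.
\end{ex}

\subsection{The classification}

\begin{thm}\label{oneset}
Suppose that $G$ has a unique two-sided first independent set $C=C_1\sqcup C_2$. Then $\TV(G)$ fails to be rigid precisely when $(|C_1|,|C_2|)$ equals $(1,n-2)$ or $(m-2,1)$.
\end{thm}

\begin{proof}
Let $W$ be the ray set corresponding to $C$. By Lemma~\ref{translate}, every ray generator other than $\chi_W$ is one of the $e_v$.

Suppose that $\TV(G)$ is not rigid. We have $m,n\geq2$, and for $m=n=2$ the graph would be a path, with $\TV(G)=\CC^3$. So $|V|\geq5$. By Theorem~\ref{general} and Proposition~\ref{small}(3), four distinct ray generators satisfy $a_1+a_2=a_3+a_4$. They cannot all be among the $e_v$. Hence
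\[\chi_W=e_q+e_{q'}-e_p\quad\text{in }N\]
for three distinct vertices $p,q,q'$. As a function on $V$, the right side differs from $\chi_W$ by a constant, and it vanishes somewhere. So it equals $\chi_W$ or $-\chi_{V\setminus W}$. In the first case $W=\{p,q,q'\}$ with $q,q'\in U_1$ and $p\in U_2$, which gives $(|C_1|,|C_2|)=(m-2,1)$. In the second case $V\setminus W=\{p,q,q'\}$ with $p\in U_1$ and $q,q'\in U_2$, which gives $(|C_1|,|C_2|)=(1,n-2)$.

For the converse we may exchange $U_1$ and $U_2$, and so assume that $C_1=\{p\}$ and $U_2\setminus C_2=\{q,q'\}$. Then $V\setminus W=\{p,q,q'\}$, and the neighbors of $p$ are exactly $q$ and $q'$. Since $G$ is connected, one of these, say $q'$, has a neighbor in $W$. If $q$ had none, then $\{p,q\}$ would be a ray set, and Lemma~\ref{translate} would give a second two-sided first independent set. So $q$ has a neighbor in $W$ as well. For $P=\{W,\{p\},\{q\},\{q'\}\}$, the arcs of $G/P$ are therefore
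\[W\to\{q\},\qquad W\to\{q'\},\qquad \{p\}\to\{q\},\qquad \{p\}\to\{q'\}.\]
Thus $P$ is admissible and $H_P$ is a $4$-cycle. By Theorem~\ref{general}, $\TV(G)$ is not rigid.
\end{proof}

\end{document}
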